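\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Two-torsion in the homology of matching complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integral homology of the matching complex of a complete
graph can contain elements of order two, and that this first happens on
sixteen vertices. The torsion is detected by spin modules of symmetric
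groups, and the proof requires no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{matching} on the set $\{1,\dots,n\}$ is a collection of pairwise
disjoint two-element subsets, called its \emph{edges}. An element that lies
in no edge is \emph{free}. The matchings are the faces of a simplicial
complex $M_n$, the \emph{matching complex}, on which the symmetric group
$\Sigma_n$ acts. This complex appears in the study of subgroup posets, of
nilpotent Lie algebras, and of syzygies of Veronese rings. Its rational
homology was determined by Bouc~\cite{Bouc}. Our subject is the torsion in
its integral homology.

Bouc found $3$-torsion in the homology of $M_7$, and
Jonsson~\cite{JFive,JMore} found $p$-torsion for $p=5,7,11,13$ in larger
matching complexes. To our knowledge, it has remained open whether the
prime~$2$ ever occurs. We show that it does, and we locate its first
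occurrence. In the statement, $D^{(9,7)}$ is the simple
$\mathbb{F}_2\Sigma_{16}$-module labelled by the partition $(9,7)$. It is the
basic spin module, of dimension $128$~\cite{Benson}.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item The $2$-primary torsion subgroup of $\Ht_5(M_{16};\Z)$ is nonzero. It
has $D^{(9,7)}$ as a composition factor.
\item For every even $n\ge16$, the group $\Ht_{n/2-3}(M_n;\Z)$ contains
$(\Z/2)^{128}$.
\item For $n\le15$, the integral homology of $M_n$ has no $2$-torsion.
\end{enumerate}
\end{theorem}

The theorem is proved in Section~\ref{sec:results}. We do not determine the
whole $2$-primary torsion subgroup for $n=16$, and we do not decide which
odd values of $n$ give $2$-torsion.

There is a consequence for syzygies. Let $S$ be a polynomial ring in $m$
variables over a field, with irrelevant ideal $\mathfrak m$, and let
$S^{(2)}=\bigoplus_d S_{2d}$ be its second Veronese subring. Write
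$\beta_{i,j}$ for the graded Betti numbers of $S^{(2)}$ over $\Sym(S_2)$,
where $S_2$ has degree one.

\begin{corollary}\label{cor:veronese}
If $m\ge9$, then $\beta_{6,8}$ and $\beta_{7,8}$ are strictly larger in
characteristic~$2$ than in characteristic~$0$. If $m\ge16$, then in
characteristic~$2$ the Koszul homology algebra $H_*(\mathfrak m^2;S)$ is not
generated by its lowest strand $\bigoplus_jH_j(\mathfrak m^2;S)_{2j+1}$.
\end{corollary}

Conca, Katth\"an and Reiner proved generation by the lowest strand in
characteristic zero and asked about positive characteristic
\cite[\S2]{CKR}. The second assertion answers one case of their question.

\subsubsection*{Relation to earlier work}
Shareshian and Wachs~\cite{SW} showed that the bottom nonzero homology group
of $M_n$ is an elementary abelian $3$-group for almost all~$n$. The first
$5$-torsion was obtained in~\cite{JFive} from a calculation of
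Andersen~\cite{Andersen} on Veronese syzygies. The work closest to ours
is~\cite{JMore}. There Jonsson splits the chain complex using subgroups of
even order, which discards the information at~$2$, and he makes conjectures
for all odd primes. On the basis of calculations in odd characteristic he
records
\[
\Z^{24024}\oplus(\Z/5)^{8163}\oplus(\Z/3)^{60851}
\]
as a guess for $\Ht_5(M_{16};\Z)$, noting that the torsion might be larger.
Theorem~\ref{thm:main} shows that it is.

The prime $2$ is already known to affect the torsion-free top homology of
$M_{2j+1}$. Bouc observed that his Specht lattice does not exhaust
$\Ht_1(M_5;\Z)$. The missing cycles include the pentagons of the Petersen
graph $M_5$ \cite[\S2]{CKR}, and Wang and Li~\cite{WL} have determined the
exponent of the discrepancy for all~$j$. The same pentagons enter our proof.

\medskip

Here is an outline of the argument. Put
\[
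H_n^r=\Ht_{j-1}(M_n;\Ocal),\qquad n=2j+r,
\]
where $\Ocal$ is the ring of $2$-adic integers. Thus $r$ counts free
vertices, and the group of interest is $H^4_{16}$. Restriction and induction
split into functors $E_0,E_1$ and $F_0,F_1$, according to the parity of the
eigenvalues of a Jucys--Murphy element. These functors respect a standard
long exact sequence for the groups $H^r_n$. The sequence transfers the
problem to the sublattice $K\subset H^3_{13}$ with character $[5,3,3,1,1]$.
We prove that every quotient of $K$ killed by $E_1^2E_0$ is a subquotient of
the torsion of $H^4_{16}$ (Lemma~\ref{lem:quotient}).

It remains to find a nonzero quotient of this kind. First we bound the
submodule that has to be factored out: it is generated by a projective
module built from the stabilizer of a pentagon
(Proposition~\ref{prop:generators}). Then we construct a nonzero map on a
restriction of $K$ whose target is induced from the basic spin module of
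$\Sigma_7$ (Proposition~\ref{prop:spin}). A character calculation shows that
the projective module has no maps to this target.

\subsubsection*{Organization}
Section~\ref{sec:functors} collects the representation theory that we use,
and Section~\ref{sec:sequence} sets up the exact sequence.
Section~\ref{sec:free} shows that the groups preceding $H^4_{16}$ are
torsion-free. Sections~\ref{sec:generators} and~\ref{sec:spin} carry out the
two steps just described, and Section~\ref{sec:results} combines them.
Section~\ref{sec:syzygies} treats syzygies.

\subsubsection*{Notation and terminology}
We write $k=\mathbb{F}_2$. A \emph{module} is a finitely generated
$\Ocal\Sigma_n$-module, and a \emph{lattice} is a torsion-free module. A
sublattice is \emph{pure} if the quotient is torsion-free. In a lattice with
multiplicity-free character, a pure sublattice is determined by its
character. We say that $A$ \emph{generates} $N$ if $N$ is a quotient of a
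direct sum of copies of~$A$. This relation is transitive and is preserved by
exact functors.

The Specht lattice $S^\lambda$ has character $[\lambda]$. The simple modules
$D^\mu$ are labelled by partitions with distinct parts, as in~\cite{James},
and $\ell(\mu)$ is the number of parts. The box in row $a$ and column $b$ has
\emph{content} $b-a$. We call a box even or odd according to its content.

\section{Restriction and induction}\label{sec:functors}

This section recalls the branching functors at the prime $2$ and records
three lemmas about them. A general reference is~\cite{Kleshchev}.

Let $E$ and $F$ be restriction from $\Sigma_n$ to $\Sigma_{n-1}$ and
induction to $\Sigma_{n+1}$. Put $X_n=\sum_{a<n}(a\ n)$. We write $X$ both
for the action of $X_n$ on $EN$ and for right multiplication by $X_{n+1}$ on
$FN=\Ocal\Sigma_{n+1}\otimes_{\Ocal\Sigma_n}N$. Each $X_n$ satisfies a monic
polynomial with integer roots. Separating the even roots from the odd ones
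gives
\[
E=E_0\oplus E_1,\qquad F=F_0\oplus F_1.
\]
The functors $E_i$ and $F_i$ are exact and biadjoint, and they preserve
lattices and projective modules. On characters they induce the operators
$e_i$ and $f_i$ that remove and add a box of parity $i$ in all possible
ways.

The block of $[\lambda]$ is determined by the numbers $n_0,n_1$ of even and
odd boxes. Its \emph{weights} are $h_1=2(n_0-n_1)$ and $h_0=1-h_1$. The
operators $e_i,f_i$ are locally nilpotent, and
$[e_i,f_j]=\delta_{ij}h_i$. In particular, if $\chi$ has weight $h_i=a$ and
$e_i\chi=0$, then
\begin{equation}\label{eq:sl2}
e_i^af_i^a\chi=(a!)^2\chi.
\end{equation}
The same relations hold in the Grothendieck groups of the algebras
$k\Sigma_n$, since the decomposition maps are surjective.

\begin{lemma}\label{lem:sl2}
Let $N$ be a module in a block with weights $h_0,h_1$.
\begin{enumerate}
\item If $h_i\le-a$, the counit $F_i^aE_i^aN\to N$ is surjective. If
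$h_i\ge a$, the counit $E_i^aF_i^aN\to N$ is surjective.
\item If $h_i=0$ and $E_i^aN=0$, then $F_i^aN=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Nakayama's lemma, one of these functors kills a module $N'$ exactly when
the corresponding operator kills the class of $N'/2N'$. In a locally finite
$\mathfrak{sl}_2$-module, $e^a$ is injective in weights at most $-a$, and
$f^a$ is injective in weights at least $a$. In weight zero they have the same
kernel. This gives (2). It also gives (1), because the two cokernels are
killed by $E_i^a$ and $F_i^a$ respectively.
\end{proof}

The next lemma is a weak form of the commutation relations of Chuang and
Rouquier~\cite{CR}. It follows directly from Mackey's formula. Let
$\eta\colon N\to EFN$ and $\eta_i\colon N\to E_iF_iN$ be the units.

\begin{lemma}\label{lem:mackey}
Let $N$ be a module, let $a\ge1$, and let $j\ne i$.
\begin{enumerate}
\item $E_j^aF_iN$ is generated by $F_iE_j^aN$.
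\item $E_i^aF_iN$ is generated by $F_iE_i^aN\oplus E_i^{a-1}N$.
\item If $E_iN=0$, then $E_iF_iN=\Ocal[X]\,\eta_i(N)$, where $X$ acts
through $F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N$ lies in one block of $\Sigma_n$. Put $s=(n\ \ n+1)$,
and define $\sigma\colon FEN\to EFN$ by $\sigma(g\otimes v)=gs\otimes v$.
Then $EFN=\eta(N)\oplus\sigma(FEN)$. Since $sX_{n+1}=X_ns+1$, we have
\[
X\sigma(g\otimes v)=\sigma X(g\otimes v)+\eta(gv),
\]
with $X$ acting through $F$ on both sides. So $\sigma$ commutes with $X$
modulo $\Ocal[X]\eta(N)$. Projection to $F_i$ is a polynomial in $X$.
Therefore $EF_iN$ is the sum of $\Ocal[X]\eta_i(N)$ and an image of $F_iEN$.
Taking block components gives (3) and the case $a=1$ of (1) and (2). The rest
follows by induction on~$a$.
\end{proof}

We also need Kleshchev's branching rule. A removable box $A$ of parity $i$ is
\emph{normal} if the addable boxes of parity $i$ above it can be matched
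injectively with removable boxes of parity $i$, each lying strictly between
its partner and~$A$. Let $\varepsilon_i$ be the number of normal boxes of
parity $i$ in~$\mu$.

\begin{theorem}[{\cite[Theorem 5.5.1 and \S11.2]{Kleshchev}}]
\label{thm:branching}
The largest Jordan block of $X$ on $E_iD^\mu$ has size $\varepsilon_i$. The
module $E_i^{\varepsilon_i}D^\mu$ is a nonzero direct sum of copies of
$D^\nu$, where $\nu$ is obtained by removing all normal boxes of parity~$i$.
\end{theorem}

The following consequence is a case of the Jantzen--Seitz criterion.

\begin{lemma}\label{lem:odd}
If $X_n$ acts as zero on $D^\mu$, then all parts of $\mu$ are odd.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:branching} gives $\varepsilon_1=0$ and
$\varepsilon_0\le1$. The last box of the first row is normal, so $\mu_1$ is
odd. Suppose that $\mu_a$ is the first even part. The last box of row $a$ has
the parity of $a$. In rows $a-1,a-2,\dots,1$, the addable or removable boxes
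of that parity are alternately removable and addable, starting with a
removable one. Thus row $a$ contains a second normal box, which is a
contradiction.
\end{proof}

\section{An exact sequence}\label{sec:sequence}

We now relate the groups $H^r_n$ for consecutive values of~$n$. Their
characters are known.

\begin{theorem}[Bouc~\cite{Bouc}]\label{thm:bouc}
The character of $H^r_n\otimes\mathbb{Q}$ is the sum of the $[\lambda]$, each
taken once, over the self-conjugate partitions $\lambda$ of $n$ with exactly
$r$ diagonal boxes.
\end{theorem}

We will use the following cases.
\[
\begin{array}{ll@{\qquad}ll}
H^1_{2j+1}:&[j+1,1^j] & H^3_{11}:&[4,3,3,1]\\[2pt]
H^2_6:&[3,2,1] & H^3_{13}:&[5,3,3,1,1]+[4,4,3,2]\\[2pt]
H^2_{10}:&[5,2,1^3]+[4,3,2,1] & H^4_{16}:&[4,4,4,4]
\end{array}
\]
\[
\begin{array}{ll}
H^2_{12}:&[6,2,1^4]+[5,3,2,1,1]+[4,4,2,2]\\[2pt]
H^3_{15}:&[6,3,3,1^3]+[5,4,3,2,1]+[4,4,4,3]
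\end{array}
\]

Let $(C_n,\partial)$ be the augmented chain complex of $M_n$ over $\Ocal$,
graded by the number of edges. We write an oriented matching as the exterior
product of its edges. For $n\ge2$, identify $FC_{n-2}$ with the span of the
pairs $(w,\tau)$, where $w<n$ and $\tau$ is an oriented matching on
$\{1,\dots,n-1\}\setminus\{w\}$. There is a short exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow C_{n-1}\xrightarrow{\ \alpha\ }EC_n
\xrightarrow{\ \beta\ }FC_{n-2}[1]\longrightarrow0,
\end{equation}
where $\alpha$ is the inclusion and $\beta(\{w,n\}\wedge\tau)=(w,\tau)$. The
resulting long exact sequence is standard (see~\cite{JExact}). Its connecting
map $\gamma$ is induced by $(w,\tau)\mapsto\tau$, so $\gamma$ is adjoint to
the inclusion $C_{n-2}\to EC_{n-1}$.

The next lemma describes the action of $X$ on~\eqref{eq:ses}. It is a
one-vertex analogue of the Laplacian calculation of Dong and Wachs~\cite{DW}.

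\begin{lemma}\label{lem:homotopy}
There is an equivariant chain map $\rho\colon FC_{n-2}[1]\to EC_n$ such that
$\beta\rho=-X$ and $\rho\beta$ is equivariantly homotopic to~$X$.
\end{lemma}

\begin{proof}
Define $\theta$ on $EC_n$ to be zero on matchings that cover $n$, and put
\[
\theta(\tau)=\sum_{a<n,\ a\text{ free}}\{a,n\}\wedge\tau
\]
when $n$ is free. In that case $(\partial\theta+\theta\partial)\tau$ consists
of one copy of $\tau$ for each free $a<n$, together with the terms
$(a\ n)\tau$ for covered~$a$. It therefore equals $X\tau$. Hence
$X-\partial\theta-\theta\partial=\rho\beta$ for a unique chain map~$\rho$.

To compute $\rho$, let $a$ range over $\{1,\dots,n-1\}\setminus\{w\}$. Then
\begin{align*}
X(\{w,n\}\wedge\tau)&=\{w,n\}\wedge\tau
 +\sum_{a\text{ free}}\{w,a\}\wedge\tau
 -\sum_{a\text{ covered}}\{a,n\}\wedge(a\ w)\tau,\\
\theta\partial(\{w,n\}\wedge\tau)&=\{w,n\}\wedge\tau
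 +\sum_{a\text{ free}}\{a,n\}\wedge\tau.
\end{align*}
It follows that $\beta\rho(w,\tau)=-\sum_a(a,(a\ w)\tau)=-X(w,\tau)$.
\end{proof}

On homology we obtain $X\alpha=0$, $\beta X=-X\beta$ and $\gamma X=0$. Since
$X$ is invertible on $E_1$ and $F_1$, the long exact sequence splits as
follows.

\begin{proposition}\label{prop:sequence}
For $n\ge2$, the map $\beta$ is an isomorphism
$E_1H^r_n\cong F_1H^r_{n-2}$, and there is an exact sequence
\begin{equation}\label{eq:les}
F_0H^{r-2}_{n-2}\xrightarrow{\gamma}H^{r-1}_{n-1}\xrightarrow{\alpha}
E_0H^r_n\xrightarrow{\beta}F_0H^r_{n-2}\xrightarrow{\gamma}H^{r+1}_{n-1}.
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:stable}
For $n\ge1$, the abelian group $H^r_n$ embeds in $H^r_{n+2}$.
\end{corollary}

\begin{proof}
Send $v$ to $\rho(1\otimes v)$. Its image under $\beta$ is
$-\sum_{a\le n}(a\ \ n+1)\otimes v$, whose terms lie in different cosets.
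\end{proof}

\section{Torsion-free homology groups}\label{sec:free}

Our argument treats the groups $H^r_n$ with $n\le15$ as lattices. The
following proposition justifies this, and it also gives the last part of
Theorem~\ref{thm:main}. We prove it after two lemmas.

\begin{proposition}\label{prop:free}
The module $H^r_n$ is torsion-free if $r\le3$, and it is zero if $n<r^2$.
\end{proposition}

\begin{lemma}\label{lem:top}
The dimension of $\Ht_{j-1}(M_{2j+1};k)$ is at most $\binom{2j}{j}$.
\end{lemma}

\begin{proof}
Put $n=2j+1$, and let $V$ be the dual cohomology group. Write a matching with
$j$ edges as a commutative monomial, with a factor $x_a$ for its free vertex
and a factor $y_{bc}$ for each edge. These monomials span $V$, subject to the
multiples of the relations
\begin{equation}\label{eq:triangle}
x_ay_{bc}+x_by_{ac}+x_cy_{ab}=0.
\end{equation}
For a four-element set $J$, let $p_J$ be the sum of its three perfect
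matchings. Summing over $a\in\{1,2,3\}$, with $\{b,c\}$ the complement of
$a$ in that set, we get
\[
x_5p_{1234}+x_4p_{1235}=\sum_a(x_5y_{a4}+x_4y_{a5})y_{bc}
=y_{45}\sum_ax_ay_{bc}=0.
\]
So in $V$ a factor $x_ap_{J_1}\cdots p_{J_i}$ is unchanged when $a$ is
exchanged with any element of one of the sets $J_1,\dots,J_i$. These
transpositions generate the symmetric group of
$A=\{a\}\cup J_1\cup\dots\cup J_i$. The factor thus depends only on $A$, and
we call it~$t_A$.

Let $V_i$ be the span of the elements $t_A\tau$, where $|A|=4i+1$ and $\tau$
is a perfect matching of the complement of $A$. Then
$V=V_0\supset V_1\supset\cdots$. The quotient $V_i/V_{i+1}$ is spanned by
classes indexed by the matchings $\tau$ with $m=j-2i$ edges, and it permits
two replacements.
\begin{itemize}
\item If $a<b<c$ and $b$ is free in $\tau$, replace $y_{ac}$ by
$y_{ab}+y_{bc}$. This is~\eqref{eq:triangle}.
\item If $a<b<c<d$, replace $y_{ac}y_{bd}$ by $y_{ab}y_{cd}+y_{ad}y_{bc}$.
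The error lies in $V_{i+1}$.
\end{itemize}
Both replacements decrease $\sum_{\{a,b\}\in\tau}\sqrt{|a-b|}$. So
$V_i/V_{i+1}$ is spanned by the noncrossing matchings with no free vertex
between the ends of an edge. The number of these is the ballot number
$\binom nm-\binom n{m-1}$. The sum over $m=j,j-2,\dots$ is $\binom{n-1}{j}$.
\end{proof}

For a $k\Sigma_n$-module $N$ and an integer $r=n-2j$, let $A^r(N)$ be the
group of maps $C_n\otimes k\to N[j]$ in the derived category of
$k\Sigma_n$-modules. It vanishes for $r>n$.

\begin{lemma}\label{lem:ext}
If $r>\ell(\mu)$, then $A^r(D^\mu)=0$.
\end{lemma}

\begin{proof}
The cases $n\le1$ are clear. We use induction on $n$, and for fixed $n$
descending induction on $r$. Put $D=D^\mu$ and $\ell=\ell(\mu)$, and suppose
that $0\ne\xi\in A^r(D)$ with $r>\ell$. The labels of the composition factors
of $S^\lambda/2S^\lambda$ dominate $\lambda$. By the ordinary branching rule,
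the labels occurring in $ED$ and $E^2D$ therefore have at most $\ell$ parts,
and those in $FED$ have at most $\ell+1$. In particular $A^r(E^2D)=0$.

Let $g$ be a nonzero endomorphism of $ED$. Its adjoint $D\to FED$ is
injective, and $A^{r+2}$ vanishes on the cokernel. So $A^r(D)\to A^r(FED)$ is
injective, which means that $g\circ E\xi\ne0$. On the other hand,
\[
X\circ E\xi=E\xi\circ X=E\xi\circ\rho\beta=0,
\]
because $E\xi\circ\rho$ is adjoint to an element of $A^r(E^2D)$. Hence $X=0$
on $ED$.

By Lemma~\ref{lem:odd}, we have $\ell\equiv n\equiv r\pmod2$. Thus
$r-1>\ell$ and $A^{r-1}(ED)=0$. By~\eqref{eq:ses}, the group containing
$E\xi$ sits in an exact sequence between $A^r(E^2D)$ and $A^{r-1}(ED)$. So
$E\xi=0$, contrary to the case $g=1$ above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
For $r\le1$, the group $H^r_n$ is a subgroup of the top chain group. In
particular $H^0_n=0$ for $n>0$, by Theorem~\ref{thm:bouc}. We have $H^2_2=0$,
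and for $n\ge4$ the sequence $0\to H^1_{n-1}\to EH^2_n\to FH^2_{n-2}$ is
exact. This settles $r=2$ by induction. For $n=2j+1$, universal coefficients
give
\[
\dim\Ht_{j-1}(M_n;k)=\binom{2j}{j}+\dim\Tor_1^{\Ocal}(H^3_n,k),
\]
so Lemma~\ref{lem:top} settles $r=3$.

Suppose that $N=H_j(C_n\otimes k)$ is nonzero, where $n=2j+r<r^2$ and
$r\ge0$. Choose $n$ minimal and then $r$ maximal. By
Lemma~\ref{lem:homotopy}, the action of $X_n$ on $N$ factors through
$FH_{j-1}(C_{n-2}\otimes k)=0$. So a simple quotient $D^\mu$ of $N$ is
labelled by distinct odd parts. Since $N$ is the bottom homology group,
$A^r(D^\mu)=\Hom(N,D^\mu)\ne0$. Lemma~\ref{lem:ext} gives $\ell(\mu)\ge r$,
and then $n\ge1+3+\dots+(2r-1)=r^2$. This contradiction and Nakayama's lemma
finish the proof.
\end{proof}

\section{Generators from pentagons}\label{sec:generators}

Let $\Pi$ be the permutation lattice of $\Sigma_5$ on the cosets of a
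subgroup of order five. It is projective, with character
\begin{equation}\label{eq:pi}
[5]+[3,2]+2[3,1,1]+[2,2,1]+[1^5].
\end{equation}
Define a projective $\Sigma_{10}$-lattice by $\Pi'=F_0^3F_1^2\Pi$. The aim of
this section is the following statement.

\begin{proposition}\label{prop:generators}
The lattice $E_1^2E_0H^3_{13}$ is generated by $\Pi'$.
\end{proposition}

The two constituents of $H^2_{10}$ lie in different blocks, so
\[
H^2_{10}=Z\oplus\Delta,
\]
where $Z$ has character $[5,2,1^3]$ and $\Delta$ has character $[4,3,2,1]$.
The Young diagrams show that $E_1Z$, $F_0Z$, $E_0\Delta$ and $F_1\Delta$ all
vanish. We work upward from $M_5$ to~$Z$.

\begin{lemma}\label{lem:seven}
The lattice $H^1_7$ is generated by $F_1^2\Pi$.
\end{lemma}

\begin{proof}
The complex $M_5$ is the Petersen graph. In its usual drawing, the outer
pentagon and the five pentagons with exactly one inner edge form an integral
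basis of the cycles. The vertices of any pentagon are the five edges of a
Hamiltonian cycle on $\{1,\dots,5\}$, so the pentagon is rotated by a
permutation of order five. Thus $\Pi$ generates $H^1_5$.

The block of $H^1_7$ has $h_1=-2$. By Lemma~\ref{lem:sl2} and
Proposition~\ref{prop:sequence}, the lattice $H^1_7$ is a quotient of
$F_1E_1H^1_7\cong F_1^2H^1_5$.
\end{proof}

\begin{lemma}\label{lem:Z}
The lattice $Z$ is generated by $\Pi'$.
\end{lemma}

\begin{proof}
Since $H^0_8=0$, the sequence~\eqref{eq:les} identifies $E_0^2H^1_9$ with the
kernel of
\[
E_0\gamma\colon E_0F_0H^1_7\longrightarrow E_0H^2_8.
\]
The composite $E_0\gamma\circ\eta_0$ is $\alpha\colon H^1_7\to E_0H^2_8$.
This is an isomorphism, because $H^0_6=0$ and $F_0H^2_6=0$. So the kernel is
a direct summand of $E_0F_0H^1_7$. As $E_0H^1_7=0$,
Lemma~\ref{lem:mackey} shows that $H^1_7$ generates $E_0^2H^1_9$.

The constituent $[5,2,1^3]$ does not occur in the lattice $EH^3_{11}$. Hence
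$\alpha(Z)=0$, and $Z$ is a quotient of $F_0H^1_9$. Since $E_0^3H^1_9=0$,
Lemma~\ref{lem:mackey} shows that $E_0^3Z$ is generated by $E_0^2H^1_9$, and
therefore by $H^1_7$. Finally, the block of $Z$ has $h_0=-3$, so $Z$ is a
quotient of $F_0^3E_0^3Z$. Now apply Lemma~\ref{lem:seven}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generators}]
Apply $E_1^2$ to the exact sequence
\[
H^2_{12}\longrightarrow E_0H^3_{13}\longrightarrow F_0H^3_{11}.
\]
The last term becomes zero, since $e_1^2f_0[4,3,3,1]=2f_0[3,3,3]=0$. So
$E_1^2E_0H^3_{13}$ is a quotient of
$E_1^2H^2_{12}\cong E_1F_1H^2_{10}=E_1F_1Z$. This is generated by $Z$, by
Lemma~\ref{lem:mackey}, and Lemma~\ref{lem:Z} applies.
\end{proof}

\section{Maps to induced spin modules}\label{sec:spin}

This section involves only representations of symmetric groups. We construct
the map that will detect the torsion.

Let $\delta=(4,3,2,1)$. It is a $2$-core, so $\Delta$ is projective and
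generates every module in its block. The addable boxes of $\delta$ have
contents $0,\pm2,\pm4$. Write $\delta(c_1,\dots,c_m)$ for the result of
adding the boxes with the listed contents. The lattice
\[
P=F_0\Delta
\]
is projective, with character $\sum_c[\delta(c)]$. Let $L\subset P$ be the
pure sublattice with character $[\delta(4)]+[\delta(-4)]$.

Let $D=D^{(4,3)}$ be the basic spin module of $\Sigma_7$, and put
\[
U=F_0^2D,\qquad W=F_1^2U,\qquad B=F_1^2\Pi'.
\]
These are modules for $\Sigma_9$, $\Sigma_{11}$ and $\Sigma_{12}$
respectively.

\begin{proposition}\label{prop:spin}
We have $\Hom(E_0B,W)=0$. Moreover, there is a map $\varphi\colon P\to W$
with the following properties.
\begin{enumerate}
\item $\varphi(L)\ne0$.
\item $\varphi g=0$ for every $g\in\End(P)$ whose image has neither
$[\delta(2)]$ nor $[\delta(-2)]$ as a constituent.
\end{enumerate}
\end{proposition}

We use a few entries from the $2$-modular decomposition matrices of
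$\Sigma_7$ and $\Sigma_9$ \cite[Appendix]{James}. The Brauer character of $D$
is the restriction of $\chi=[4,3]-[6,1]$. That of $U$ is therefore the
restriction of
\begin{equation}\label{eq:u}
u=f_0^2\chi=2\bigl([5,4]+[5,3,1]+[4,4,1]-[7,2]-[7,1,1]-[6,2,1]\bigr).
\end{equation}
The relevant rows for $\Sigma_9$ are as follows.
\[
\begin{array}{c|ccccc}
 &D^{(9)}&D^{(7,2)}&D^{(5,4)}&D^{(6,2,1)}&D^{(5,3,1)}\\
\text{dimension}&1&26&16&78&40\\ \hline
{[7,2]}&1&1&0&0&0\\
{[7,1,1]}&2&1&0&0&0\\
{[6,2,1]}&1&1&0&1&0\\
{[5,4]}&0&1&1&0&0\\
{[5,3,1]}&2&1&1&1&1\\
{[4,4,1]}&2&1&1&0&1\\
{[3,3,3]}&2&0&0&0&1
\end{array}
\]
Thus the only composition factors of $U$ are $D^{(5,4)}$ and $D^{(5,3,1)}$.

We also need two central elements of $\Ocal\Sigma_n$. The sum $z_n$ of all
transpositions acts on $S^\lambda$ by the sum of the contents. Let
$\zeta_n=\sum_aX_a\epsilon_a$, where $\epsilon_a\in\Ocal[X_a]$ is the
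idempotent belonging to the even eigenvalues. It acts on $S^\lambda$ by the
sum of the even contents, and so it too is central. On $P$ we have
$\zeta_{11}=X$, since both act on the constituent $[\delta(c)]$ by~$c$.

\begin{lemma}\label{lem:square}
We have $z_9^2U\ne0$.
\end{lemma}

\begin{proof}
Let $b\in\Ocal\Sigma_9$ be the idempotent of the block of $[5,4]$, so that
$U=bF^2D$. Put $s=(8\ 9)$ and $y=bz_9^2X_9s$. This element commutes with
$\Sigma_7$. Hence the part $y_0$ of $y$ that is supported on $\Sigma_7$ is
central in $\Ocal\Sigma_7$, and it acts on $S^{(4,3)}$ by a scalar~$c$. As
$S^{(4,3)}$ has rank $14$, right multiplication by $y$ on $F^2S^{(4,3)}$ has
trace $72\cdot14\cdot c$.

We compute this trace a second way. The constituents not killed by $b$ are
$[5,4]$, $[5,3,1]$ and $[4,4,1]$. Their degrees are $42$, $162$ and $84$, and
$z_9$ acts on them by $12$, $8$ and $6$. In each case the two added boxes lie
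in different rows and columns. So the multiplicity space has dimension two,
and on it $\tr(s)=0$ and $X_8+X_9$ is a scalar. The relation $sX_9=X_8s+1$
then gives $\tr(X_9s)=1$. Therefore
\[
c=\frac{42\cdot12^2+162\cdot8^2+84\cdot6^2}{72\cdot14}=\frac{135}{7},
\]
which is a unit of $\Ocal$. Thus $y_0$ acts invertibly on $D$, and
$y\otimes v\ne0$ in $F^2D$ for every nonzero $v\in D$. These elements lie in
$z_9^2U$.
\end{proof}

\begin{lemma}\label{lem:zeta}
The element $\zeta_{11}$ does not act as zero on $\Hom(P,W)$.
\end{lemma}

\begin{proof}
We first show that $D^{(5,3,1)}$ is a composition factor of $z_9U$. The
Brauer character $[5,4]-[7,2]+[9]$ of $D^{(5,4)}$ has degree $16$ and value
$-8$ on a $3$-cycle $t$. So the idempotent $(1+t+t^2)/3$ kills $D^{(5,4)}$.
If $z_9U$ had no other composition factor, this idempotent would kill $z_9U$,
and so would the sum of the three transpositions on any three-element set.
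The twelve lines of the affine plane over $\mathbb{F}_3$ express $z_9$ as a
sum of twelve such elements. We would get $z_9^2U=0$, contrary to
Lemma~\ref{lem:square}.

The element $z_9-\zeta_9$ acts on $F_0^2S^{(4,3)}$ by the sum of the odd
contents of $(4,3)$, which is $4$. So $z_9=\zeta_9$ on $U$. Also
$E_1^2(\zeta_{11})=\zeta_9$ on the projective lattice $E_1^2P$. Under the
adjunction $\Hom(P,W)=\Hom(E_1^2P,U)$, the image of $\zeta_{11}$ is therefore
$\Hom(E_1^2P,z_9U)$. This is nonzero, because
\[
\dim\Hom\bigl(E_1^2P,D^{(5,3,1)}\bigr)
=\bigl\langle e_1^2f_0[\delta],\,[3,3,3]-2[9]\bigr\rangle=2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spin}]
Let $\psi$ be the character of $F_1^2\Pi$. By~\eqref{eq:pi}, both $[4,3]$ and
$[6,1]$ occur twice in $\psi$, so $\langle\psi,\chi\rangle=0$. The only terms
of~\eqref{eq:u} with an odd removable box are $[5,3,1]$ and $[6,2,1]$, and
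$e_1$ sends both to $[5,2,1]$. Thus $e_1u=0$, and $u$ has $h_1=2$. Also
$e_0\chi=0$, and $\chi$ has $h_0=3$. Since $E_0B$ is projective,
\eqref{eq:sl2} gives
\begin{align*}
\dim\Hom(E_0B,W)&=\langle f_1^2e_0f_0^3\psi,\,f_1^2u\rangle
=4\langle e_0f_0^3\psi,\,u\rangle\\
&=4\langle f_0^3\psi,\,f_0^3\chi\rangle=144\langle\psi,\chi\rangle=0.
\end{align*}

Write $\zeta=\zeta_{11}$. It acts nilpotently on $\Hom(P,W)$, because its
eigenvalues on $P$ are even. By Lemma~\ref{lem:zeta} we can choose $\varphi$
with
\[
\varphi\zeta\ne0,\qquad\varphi\zeta^2=0.
\]

To prove (1), suppose that $\varphi(L)=0$. Put $\Gamma=E_0^2E_1^2$. The
adjoint of $\varphi$ is then a map $\Gamma(P/L)\to D$. We have
\[
e_0^2e_1^2[\delta(0)]=0,\quad e_0^2e_1^2[\delta(2)]=4[4,3],\quad
e_0^2e_1^2[\delta(-2)]=4[2,2,2,1].
\]
The sums of the even contents of $(4,3)$ and $(2,2,2,1)$ are $2$ and $-2$.
Hence $\Gamma(\zeta)=\zeta_7$ on the lattice $\Gamma(P/L)$. But $\zeta_7$
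acts on $D$ by $2=0$. So $\varphi\zeta=0$, a contradiction.

To prove (2), note that $\End(P)=\Hom(\Delta,E_0F_0\Delta)$. Since $\Delta$
is projective and $\End(\Delta)=\Ocal$, Lemma~\ref{lem:mackey}(3) shows that
$\End(P)=\Ocal[X]=\Ocal[\zeta]$. A map $g$ as in (2) is given by a polynomial
that vanishes at $2$ and $-2$, so it is a multiple of $\zeta^2-4$. Therefore
$\varphi g=0$.
\end{proof}

\section{Detecting the torsion}\label{sec:results}

We now prove Theorem~\ref{thm:main}. Let $T$ be the torsion submodule of
$H^4_{16}$. It is the $2$-primary torsion subgroup of $\Ht_5(M_{16};\Z)$. In
the notation of Section~\ref{sec:spin}, the character of $H^3_{13}$ is
\[
[\delta(0,4,-4)]+[\delta(0,2,-2)].
\]
Let $K\subset H^3_{13}$ be the pure sublattice with character
$[\delta(0,4,-4)]=[5,3,3,1,1]$. The next two lemmas connect $K$ with $T$ and
with~$P$.

\begin{lemma}\label{lem:quotient}
If $Q$ is a quotient of $K$ and $E_1^2E_0Q=0$, then $Q$ is a quotient of
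$E_1^2E_0T$.
\end{lemma}

\begin{proof}
Since $H^4_{14}=0$, the map $\alpha\colon H^3_{15}\to E_0H^4_{16}$ is
surjective. Let $K'$ be the preimage of $E_0T$. It is the pure sublattice
with character $[6,3,3,1^3]+[5,4,3,2,1]$, and the sequence
\[
F_0H^2_{14}\longrightarrow K'\longrightarrow E_0T\longrightarrow0
\]
is exact. Both $E_1K'$ and $F_1K$ have character
$[5,3,3,1^3]+[6,3,3,1,1]$. They are pure, so they correspond under the
isomorphism $E_1H^3_{15}\cong F_1H^3_{13}$ of multiplicity-free lattices. The
block of $K$ has $h_1=2$, so Lemma~\ref{lem:sl2} gives a surjection
\[
E_1^2K'\cong E_1F_1K\longrightarrow K\longrightarrow Q.
\]

It is enough to show that $\Hom(E_1^2F_0H^2_{14},Q)=0$. By
Lemma~\ref{lem:mackey}, the source is generated by $F_0E_1^2H^2_{14}$, and
\[
\Hom(F_0E_1^2H^2_{14},Q)=\Hom(H^2_{14},F_1^2E_0Q).
\]
The block of $E_0Q$ has $h_1=0$, so $F_1^2E_0Q=0$ by Lemma~\ref{lem:sl2}.
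\end{proof}

\begin{lemma}\label{lem:extend}
There is a map $\pi\colon E_0^2K\to P$ whose image contains $L$ and has
neither $[\delta(2)]$ nor $[\delta(-2)]$ as a constituent.
\end{lemma}

\begin{proof}
The lattice $E_0H^2_{12}$ has character $[6,1^5]+\sum_{c\ne0}[\delta(c)]$.
Consider the maps
\[
\beta\colon E_0H^2_{12}\longrightarrow F_0H^2_{10}=P,\qquad
E_0\alpha\colon E_0H^2_{12}\longrightarrow E_0^2H^3_{13}.
\]
By~\eqref{eq:les}, their cokernels embed in $H^3_{11}$ and $E_0F_0H^3_{11}$,
so both images are pure. The same sequence shows that $\ker\beta$ has
character $[6,1^5]$, and that $\ker\alpha\subset H^2_{12}$ has character
$[6,2,1^4]$. Since $e_0[6,2,1^4]=[6,1^5]$, the two displayed maps have the
same kernel. Their images are therefore isomorphic.

It follows that $L$ is isomorphic to a pure sublattice $L'$ of
$E_0^2H^3_{13}$. The quotient $E_0^2(H^3_{13}/K)$ has only the constituents
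$[\delta(0)]$ and $[\delta(\pm2)]$, so $L'\subset E_0^2K$. For a group
algebra, $\Ext^1$ from a lattice to a projective module vanishes. So
$L'\cong L\subset P$ extends to a map $\pi\colon E_0^2K\to P$. The last
assertion holds because $E_0^2K$ has only the constituents $[\delta(0)]$ and
$[\delta(\pm4)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_0\subset K$ be the sum of the images of the two counits
\[
F_0F_1^2E_1^2E_0K\longrightarrow K,\qquad F_0^3E_0^3K\longrightarrow K,
\]
and put $Q=K/K_0$. Then $E_1^2E_0Q=0$ and $E_0^3Q=0$.

Since $e_1^2e_0[4,4,3,2]=0$, we have $E_1^2E_0K=E_1^2E_0H^3_{13}$. This
lattice is generated by $\Pi'$, by Proposition~\ref{prop:generators}. The
lattice $E_0^3K$ lies in the block of $\Delta$. So $K_0$ is generated by
$F_0B\oplus F_0^3\Delta$. By Lemma~\ref{lem:mackey}, the lattice $E_0^2F_0B$
is generated by $F_0E_0^2B\oplus E_0B$, and $E_0^2B$ also lies in the block
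of $\Delta$. The same lemma shows, by induction on $a$, that
$F_0^{a-1}\Delta$ generates $E_0F_0^a\Delta$. We conclude that
\[
E_0^2K_0\quad\text{is generated by}\quad P\oplus E_0B.
\]

Take $\varphi$ from Proposition~\ref{prop:spin} and $\pi$ from
Lemma~\ref{lem:extend}. The composite $\varphi\pi\colon E_0^2K\to W$ is
nonzero by property~(1). It kills every image of $P$ by property~(2), and it
kills every image of $E_0B$ because $\Hom(E_0B,W)=0$. So it induces a nonzero
map $E_0^2Q\to W$. In particular $Q\ne0$, and Lemma~\ref{lem:quotient} gives
$T\ne0$.

Next we identify a composition factor. By adjunction, $E_0^2E_1^2E_0^2Q$ maps
onto $D^{(4,3)}$. So $Q$ has a composition factor $G$ for which $D^{(4,3)}$
occurs in $E_0^2E_1^2E_0^2G$. By Lemma~\ref{lem:quotient}, the module $G$
occurs in $E_1^2E_0D^\mu$ for some composition factor $D^\mu$ of $T$. The
element $X_{16}$ acts as zero on $H^4_{16}$, by Lemma~\ref{lem:homotopy} and
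the vanishing of $H^4_{14}$. So $\mu$ has distinct odd parts, by
Lemma~\ref{lem:odd}. Either $\mu=(7,5,3,1)$ or $\mu$ has two parts.

In the first case, Theorem~\ref{thm:branching} gives $G=D^{(5,4,3,1)}$. The
partition $(5,4,3,1)$ has three even normal boxes, which contradicts
$E_0^3Q=0$. So $\mu$ has two parts. The module $D^{(4,3)}$ occurs in the
reduction of a constituent of $e_0^2e_1^2e_0^2e_1^2e_0[\mu]$, and by
dominance that constituent is $[4,3]$. Each of the four squared operators
removes one box from each row. Thus $\mu$ contains $(8,7)$, and $\mu=(9,7)$.
This proves~(1).

Each $2^aT/2^{a+1}T$ is a quotient of $T/2T$. Hence $D^{(9,7)}$ occurs in
$T/2T$, and $T$ contains $(\Z/2)^{128}$. Now (2) follows from
Corollary~\ref{cor:stable}. If $n\le15$, then every $r$ satisfies $r\le3$ or
$n<r^2$, so (3) follows from Proposition~\ref{prop:free}.
\end{proof}

\section{Syzygies}\label{sec:syzygies}

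We finish by translating the theorem into commutative algebra. Let $V$ be a
free module of rank $m$. In polynomial degree $n$, the Koszul complex of
$\mathfrak m^2$ has terms
\[
\textstyle\bigwedge^j(\Sym^2V)\otimes\Sym^{n-2j}V.
\]
For even $n$ and over a field, its $j$th homology has dimension
$\beta_{j,n/2}$. The complex is the direct sum of its weight spaces, and the
weight space of $x_1\cdots x_n$ is the chain complex of $M_n$
\cite[Proposition~3.2]{RR}.

\begin{proof}[Proof of Corollary~\ref{cor:veronese}]
Work first over $\Ocal$, with $m=n=16$. The torsion in the sixth homology
group is a finite module $\mathcal T$ over the Schur algebra. Its weight
space of weight $(1^{16})$ is $T$. Taking this weight space is the Schur
functor. It is exact, and in characteristic $2$ the unique simple module that
it sends to $D^\mu$ has highest weight conjugate to $\mu$
\cite[\S6.4]{Green}. By Theorem~\ref{thm:main}, the module $\mathcal T$ has a
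composition factor of highest weight $(2^7,1^2)$. So the weight space of that
weight has torsion in its sixth homology group. It involves only nine
variables, and it is a direct summand of the Koszul complex for every
$m\ge9$. By universal coefficients, both $\beta_{6,8}$ and $\beta_{7,8}$
increase on passing from characteristic $0$ to characteristic~$2$.

For the second assertion it is enough to work over $k$. A squarefree weight
space in the lowest strand is a copy of $\Ht_{j-1}(M_{2j+1};k)$. All its
classes lift to $\Ocal$, because $H^3_{2j+1}$ is torsion-free. A product of
homogeneous classes has squarefree weight only if each factor does. Hence
every class of weight $(1^{16})$ in the subalgebra generated by the lowest
strand lifts to $\Ocal$. Since $T\ne0$, some class in $\Ht_6(M_{16};k)$ does
not lift.
\end{proof}

\end{document}
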